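\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\UE}{\mathfrak U}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[Unitarizable supermodules over basic classical Lie superalgebras]{A Weight Criterion for Unitarizable Supermodules over Basic Classical Lie Superalgebras}
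\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the unitarizable simple weight supermodules over all basic classical Lie superalgebras. Outside the series $\osp(1|2r)$, such a supermodule is unitarizable if and only if the anticommutator of each odd root vector with its adjoint has nonnegative eigenvalues. We turn this criterion into explicit lists of highest weights. For $\osp(1|2r)$ with $r\ge2$ the criterion fails, and we prove the list of Dobrev, Zhang and Salom in every rank.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $\g$ be a basic classical Lie superalgebra, with $\gl(m|n)$ standing for type $A$. Let $\omega$ be a conjugate-linear anti-involution of $\g$ that exchanges opposite root spaces. The unitarity problem is to decide which simple supermodules carry a positive definite $\omega$-contravariant Hermitian form. One obstruction is immediate. For odd $x$ one has $\langle[x,\omega x]v,v\rangle=\|xv\|^2+\|\omega(x)v\|^2$, so every weight of a unitarizable supermodule lies in the polyhedral cone
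\begin{equation}\label{eq:cone}
C_\omega=\{\nu\in\h_\RR^*:\ \nu([x,\omega x])\ge0\text{ for every odd root vector }x\}.
\end{equation}

Schmidt \cite{S2} solved the unitarity problem for $\fsl(m|n)$ by Dirac inequalities and left the other types to later work. We solve it in all types, and we show that outside one series the cone is the only obstruction. If $\g\neq\osp(1|2r)$ and $L$ is a simple weight supermodule, then (Theorem~\ref{thm:main})
\begin{equation}\label{eq:main}
L\text{ is unitarizable}\quad\Longleftrightarrow\quad\text{all weights of }L\text{ lie in }C_\omega .
\end{equation}
This statement refers to no positive system. It assumes neither integrality nor any unitarity for the even subalgebra.

Theorem~\ref{thm:main} also lists the highest weights that occur. For example, take $\osp(m|2r,\RR)$ with $m\ge3$, or $\osp^*(2r|2n)$. A highest weight consists of a dominant $\gl(r)$-weight $\lambda_1\ge\dots\ge\lambda_r$ and a dominant weight $\mu$ of the compact factor. Let $\ell$ be the number of $i$ with $\lambda_i>\lambda_r$. Then unitarity is equivalent to
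\[
\lambda_r-\mu_1\in\{\ell,\ell+1,\dots,r-1\}\cup(r-1,\infty).
\]
The algebra $\osp(1|2r)$ has no isotropic roots, and \eqref{eq:main} is false for it when $r\ge2$. There unitarity is equivalent to (Theorem~\ref{thm:osp1})
\[
2\lambda_r\in\{2\ell,2\ell+1,\dots,r+\ell-1\}\cup(r+\ell-1,\infty).
\]

The proof of \eqref{eq:main} has three steps. First, the cone condition forces a five-step grading of $\g$. This determines the real form and shows that $L$ has a highest weight. Second, we arrange the positive odd roots in columns. Odd reflections along at most two columns give necessary conditions on the highest weight. Third, we prove that these conditions are sufficient. A Dirac inequality, estimated column by column, covers the continuous ranges and all exceptional algebras. The remaining weights of the classical series come from oscillator supermodules, tensor products and restriction.

\subsection{Comparison to the literature}
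In type $A$ the list is known. Gould--Zhang \cite{GZ} treated finite-dimensional supermodules, and Furutsu--Nishiyama \cite{FN1} treated integral weights. Complete classifications are due to G\"unaydin--Volin \cite{GV}, Schmidt \cite{S2} and Gould--Pulemotov--Rasmussen--Zhang \cite{GPRZ}. The plaquette constraints of \cite{GV} are essentially the type $A$ case of \eqref{eq:main}. We include a short proof of this case, because the orthosymplectic series needs it without a hypothesis on the even part.

Jakobsen's memoir \cite{Jak} states a classification for all basic classical Lie superalgebras. Its type $A$ list has omissions \cite{GV}, and a gap in its proof is described in \cite[\S1.1]{S2}. We use none of its results, and we have not compared our lists with its lists in the other types.

Outside type $A$, the closest precedent is Furutsu--Nishiyama \cite{FN2}. They classify the unitarizable supermodules of $\osp(m|2r,\RR)$, $m\ge2$, that integrate to $Sp(2r,\RR)\times SO(m)$. They obtain necessary conditions by testing the inequalities \eqref{eq:cone} along a chain of weight vectors, and Proposition~\ref{prop:U} follows this idea. Oscillator realizations of integral and half-integral weights appear in \cite{Nis,FN1,FN2,CZ}. For the superconformal algebras $\osp(m|4,\RR)$, $\osp^*(8|2n)$ and $F(4)$, our lists recover the unitarity bounds of the physics literature \cite{Min,Dob,CDI}.

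For $\osp(1|2r)$ the list was formulated by Dobrev--Zhang \cite{DZ} and corrected by Dobrev--Salom. The latter sketch an argument for general $r$ and give proofs for $r=3$ and $r=4$ \cite{DS1,DS2}. Salom \cite{Sal} constructs the members of the list with $2\lambda_r\in\ZZ$.

Our main tool comes from Schmidt \cite{S1,S2} and rests on the Dirac operator of Huang--Pand\v zi\'c \cite{HP}. The induction in Theorem~\ref{thm:dirac} and the idea of estimating one column at a time are taken from \cite{S2}. In \cite{S3} the Dirac inequality is established as a necessary condition for $\osp(m|2n)$ and $F(4)$ and is applied to branching. Our contribution is the criterion \eqref{eq:main} for all types, with complete proofs of the resulting lists for arbitrary rank and real parameters, and the proof of the $\osp(1|2r)$ list for all $r$.

\subsection{Organization}
Section~\ref{sec:pre} determines the relevant real forms and derives the necessary conditions. Section~\ref{sec:dirac} proves the Dirac criterion and a sufficient condition in terms of single odd roots. Section~\ref{sec:main} states and proves the classification for $\g\ne\osp(1|2r)$. Section~\ref{sec:osp1} treats $\osp(1|2r)$.

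\subsection{Notation}
Throughout, $\g$ is one of the complex Lie superalgebras $\gl(m|n)$ with $m+n>2$, $\osp(m|2n)$, $D(2,1;\alpha)$, $F(4)$ or $G(3)$, where $m,n\ge1$. We fix a Cartan subalgebra $\h\subset\g_{\bar0}$. A \emph{weight supermodule} is one on which $\h$ acts semisimply. Supermodules are considered up to parity reversal. For a set $S$ of roots, $\Gamma_S$ is the sum of its elements.

For a weakly decreasing real sequence $\lambda=(\lambda_1,\dots,\lambda_r)$ with integer differences, put
\[
\ell(\lambda)=\#\{i:\lambda_i>\lambda_r\},\qquad
I(\lambda)=\{\ell(\lambda),\ell(\lambda)+1,\dots,r-1\}\cup(r-1,\infty).
\]
A number written in place of a sequence denotes the constant sequence.

\section{Preliminaries}\label{sec:pre}

\subsection{Structure theory}
\subsubsection{Root data}
We use the following standard facts \cite{Kac,CW}. The root spaces $\g^\alpha$ are one-dimensional, and $[\g^\alpha,\g^\beta]=\g^{\alpha+\beta}$ if $\alpha$, $\beta$ and $\alpha+\beta$ are roots. Simple roots are linearly independent. No root is orthogonal to all roots, and every even root vector acts nontrivially on $\g_{\bar1}$. An ideal that contains a root vector contains $[\g,\g]$.

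Let $(\cdot,\cdot)$ be a nondegenerate even supersymmetric invariant form, a multiple of the supertrace form in type $A$. Define $h_\alpha\in\h$ by $\nu(h_\alpha)=(\nu,\alpha)$. Then $[x,y]=(x,y)h_\alpha$ for $x\in\g^\alpha$ and $y\in\g^{-\alpha}$.

An \emph{anti-involution} is an even conjugate-linear map $\omega$ with $\omega^2=1$ and $\omega[x,y]=[\omega y,\omega x]$. We always assume that $\omega$ is \emph{consistent}: $\omega\h=\h$ and $\omega\g^\alpha=\g^{-\alpha}$, and for $\gl(m|n)$ the real diagonal matrices are fixed. The roots are then real on the fixed space $\h_\RR$ of $\omega$ in $\h$.

We scale the form to be real on $\h_\RR$. This is possible for $D(2,1;\alpha)$ as well: for an odd root vector $x$, the relation $[x,\omega x]\in\h_\RR$ forces the parameter to be real. We can then choose $x_\alpha\in\g^\alpha$ and signs $\eps(\alpha)=\pm1$ with
\[
(x_\alpha,\omega x_\alpha)=\eps(\alpha),\qquad [x_\alpha,\omega x_\alpha]=\eps(\alpha)h_\alpha .
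\]
For odd $\beta$ one has $\eps(-\beta)=-\eps(\beta)$. Let $P$ be the set of odd roots with $\eps(\beta)=-1$. Then
\[
C_\omega=\{\nu\in\h_\RR^*:(\nu,\beta)\le0\text{ for all }\beta\in P\}.
\]
An even root $\gamma$ is \emph{compact} if $\eps(\gamma)(\gamma,\gamma)>0$, and \emph{noncompact} otherwise.

\begin{lemma}\label{lem:string}
Let $\gamma$ be an even root, and let $\beta$ and $\beta+\gamma$ be odd roots. Then $\eps(\beta+\gamma)=\eps(\beta)$ if and only if $\gamma$ is compact.
\end{lemma}

\begin{proof}
Put $u=[x_\gamma,x_\beta]$. Invariance gives $(u,\omega u)=([\omega x_\gamma,[x_\gamma,x_\beta]],\omega x_\beta)$. By $\fsl(2)$-theory, $[\omega x_\gamma,[x_\gamma,x_\beta]]$ is a positive multiple of $\eps(\gamma)(\gamma,\gamma)x_\beta$.
\end{proof}

Thus $P$ determines $\eps$. Two anti-involutions with the same $\eps$ differ by positive scalars on the simple root vectors, so they are conjugate under $\exp(\operatorname{ad}\h_\RR)$. Hence the unitarity problem for weight supermodules depends only on $P$.

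\subsubsection{Real forms}
\begin{lemma}\label{lem:grading}
Suppose that $C_\omega$ contains all weights of a simple weight supermodule $L$ with $\dim L>1$. Then there is $H\in\h_\RR$ with $\beta(H)=1$ for all $\beta\in P$. Compact roots vanish on $H$, and every noncompact root lies in $\pm(P+P)$.
\end{lemma}

\begin{proof}
We first show that no nonempty sum of elements of $P$ is zero. Otherwise, pairing the sum with the weights of $L$ shows that $h_\beta$ acts by zero for each summand $\beta$. The annihilator of $L$ in $\g$ then contains a root vector, hence $[\g,\g]$, and so $\dim L=1$.

Put $d(\beta)=-\eps(\beta)$ for odd $\beta$. For an even root $\gamma$, choose an odd root $\beta$ such that $\beta+\gamma$ is a root, and put $d(\gamma)=d(\beta+\gamma)-d(\beta)$. By Lemma~\ref{lem:string}, this is $0$ for compact $\gamma$ and $\pm2$ otherwise. The value $\pm2$ implies $\pm\gamma\in P+P$. By the first paragraph only one sign can occur, so $d(\gamma)$ does not depend on $\beta$.

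We claim that $d(\alpha+\alpha')=d(\alpha)+d(\alpha')$ whenever all three are roots. If $\alpha$ or $\alpha'$ is odd, this follows from the definition. If both are even, then $[x_\alpha,x_{\alpha'}]$ acts nontrivially on some odd root vector, and we apply the definition twice. Since the simple roots are linearly independent, $d$ extends to a real linear form.
\end{proof}

It is elementary to find all $H$ on which every odd root takes the value $\pm1$. For $\gl(m|n)$, one diagonal block of $H$ is scalar, and the entries of the other block differ from this scalar by $\pm1$. In the other types we use the following observation: if $(\pm t_1\pm\dots\pm t_k)^2=1$ for all signs, then exactly one $t_i$ is nonzero. For $\osp(m|2n)$ it shows that all coordinates of $H$ in one factor of $\g_{\bar0}$ are $\pm1$ and all those in the other factor vanish. If $m$ is odd, the first factor must be the symplectic one. For $D(2,1;\alpha)$ and $F(4)$, exactly one standard coordinate of $H$ is nonzero. For $G(3)$, $H$ lies in the $\fsl(2)$-factor.

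Changing the sign of the form replaces $H$ by $-H$, so we may choose this sign freely. Up to symmetries of the root system we obtain the cases below. In each of them $\h_\RR^*=V_+\oplus V_-$ is an orthogonal sum, and the form is positive definite on $V_+$ and negative definite on $V_-$. Vectors named $e$ lie in $V_+$, vectors named $f$ lie in $V_-$, and they are pairwise orthogonal.

Case (C1) is $\gl(p+q|n)$ with real form $\mathfrak u(p,q|n)$, where $p\ge1$ and $q\ge0$. The natural module has weights $e_i$, $-e'_j$ and $f_k$ with $i\le p$, $j\le q$, $k\le n$, and
\[
P=\{e_i-f_k\}\cup\{e'_j+f_k\}.
\]
In the other cases $P=\{u-w:u\in U,\ w\in W\}$, with $U\subset V_+$ and $W\subset V_-$ as follows.
\begin{center}\small
\begin{tabular}{lllll}
\toprule
&$\g$&even real form&$U$&$W$\\
\midrule
(C2)&$\osp(m|2r)$&$\mathfrak{sp}(2r,\RR)\oplus\so(m)$&$e_1,\dots,e_r$&$\pm f_k$ ($k\le m/2$), and $0$ for odd $m$\\
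(C3)&$\osp(2r|2n)$&$\so^*(2r)\oplus\mathfrak{usp}(2n)$&$e_1,\dots,e_r$&$\pm f_k$ ($k\le n$)\\
(E1)&$D(2,1;\alpha)$&$\fsl(2,\RR)\oplus\su(2)\oplus\su(2)$&$e_0$&$\pm f_1\pm f_2$\\
(E2)&$F(4)$&$\fsl(2,\RR)\oplus\so(7)$&$e_0$&$\frac12(\pm f_1\pm f_2\pm f_3)$\\
(E3)&$G(3)$&$\fsl(2,\RR)\oplus{}$compact $G_2$&$e_0$&$0$ and the short roots of $G_2$\\
(E4)&$D(2,1;\alpha)$&$\fsl(2,\RR)\oplus\su(2)\oplus\su(2)$&$e_0\pm e_1$&$\pm f$\\
(E5)&$F(4)$&$\so(2,5)\oplus\su(2)$&$\frac12(e_0\pm e_1\pm e_2)$&$\pm f$\\
\bottomrule
\end{tabular}
\end{center}
The $e$'s have square $1$ and the $f$'s have square $-1$, with these exceptions:
\begin{itemize}
\item in (E1), $(f_1,f_1)=-c$ and $(f_2,f_2)=c-1$, where $0<c<1$;
\item in (E2), $(f_k,f_k)=-\frac43$;
\item in (E4), $(e_1,e_1)=c$ and $(f,f)=-1-c$, where $c>0$;
\item in (E5), $(f,f)=-\frac34$.
\end{itemize}
In (E3) the short roots of $G_2$ have square $-1$. For $D(2,1;\alpha)$ the three squares are proportional to a permutation of $(1,\alpha,-1-\alpha)$.

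Order $U=\{u_1,u_2,\dots\}$ as listed, taking the signs in the order $-,+$ in (E4) and ${--},{-+},{+-},{++}$ in (E5). The positive compact roots in $V_+$ are the differences $u_j-u_i$ with $i<j$. In (C1) they are $e_j-e_i$ and $e'_j-e'_i$ with $i<j$. In $V_-$ we take the standard positive roots. Together with the roots that are positive on $H$, these form a positive system $\Delta^+$ with odd part $P$. Every case does occur: prescribe the signs $\eps$ on the simple root vectors and apply Lemma~\ref{lem:string}.

From now on we work in one of these cases. Let $\g=\g_{-2}\oplus\dots\oplus\g_2$ be the grading by $H$, and put $\kk=\g_0$. Then $\g_2=[\g_1,\g_1]$. Noncompact roots lie in $V_+$, so $\eps(\alpha)=-1$ whenever $\alpha(H)>0$. Let $\rho=\rho_{\bar0}-\rho_{\bar1}$ be the Weyl vector. We have
\begin{equation}\label{eq:rho1}
(\rho_{\bar1},\gamma)=0\ \text{ if }\gamma(H)=0,\qquad
(\beta,\gamma)\ge0\ \text{ if }\gamma(H)=2\text{ and }\beta\in P.
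\end{equation}
The first holds because compact reflections fix $H$, and the second because $\beta+\gamma$ is not a root. In the same way, $\rho$ and the Weyl vector of $\kk$ have the same pairing with every compact root.

We call $\Lambda$ \emph{dominant} if $\Lambda\in\h_\RR^*$ and $2(\Lambda,\gamma)/(\gamma,\gamma)\in\ZZ_{\ge0}$ for all positive compact roots $\gamma$.

\subsubsection{Columns}
Let $\g\ne\osp(1|2r)$. A \emph{column} is the set of roots in $P$ with a given component in $V_-$. It is ordered as $U$ is, or by the index of $e_i$ or $e'_j$ in (C1). The \emph{leading columns} are the following:
\begin{itemize}
\item in (C1), $\{e_i-f_1\}_i$ and, if $q>0$, $\{e'_j+f_n\}_j$;
\item in (C2) with $m=2$, both columns;
\item otherwise, $U-w_+$, where $w_+$ is the highest element of $W$.
\end{itemize}
Every column is the translate of a leading column by a sum of positive compact roots in $V_-$. For a leading column $\beta_1,\dots,\beta_s$ we write $\Gamma_j=\beta_1+\dots+\beta_j$.

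\begin{lemma}\label{lem:columns}
\begin{enumerate}
\item[(a)] Roots in different columns have nonnegative pairing. So do two roots whose components in $V_-$ are zero. In every other column the roots are isotropic, and their mutual pairings are nonpositive and equal to those in the corresponding leading column.
\item[(b)] Let $\beta_1,\dots,\beta_s$ be a leading column. Changing the signs of $\beta_1,\dots,\beta_j$ in $\Delta^+$ gives a positive system $\Delta_j^+$. The root $\beta_j$ is simple in $\Delta^+_{j-1}$, and $(\rho+\Gamma_{j-1},\beta_j)=0$.
\item[(c)] Each $-\Gamma_j$ is dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read off from the list, using the Cauchy--Schwarz inequality in (E1)--(E3).

For (b), choose linear forms $\phi_\pm$ on $V_\pm$ that are positive on the positive compact roots there, and extend them by zero. We can choose $\phi_-$ so that its minimum on $P$ is negative and is attained exactly on the given column. Fix a small $\eta>0$ and consider $H+\eta\phi_++\tau\phi_-$ for $\tau>0$. It is positive on all positive even roots, and for small $\tau$ it defines $\Delta^+$. As $\tau$ increases, the first roots to become negative are $\beta_1,\dots,\beta_s$, one at a time. A root that changes sign alone is simple. The Weyl vector of $\Delta^+_{j-1}$ is $\rho+\Gamma_{j-1}$, and it is orthogonal to the isotropic simple root $\beta_j$.

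For (c), let $\gamma$ be a positive compact root. If $\beta_i-\gamma$ is a root, then it equals $\beta_{i'}$ for some $i'<i$. Hence $x_{-\beta_1}\wedge\dots\wedge x_{-\beta_j}$ is a $\kk$-highest vector in $\bigwedge^j\g_{-1}$.
\end{proof}

For dominant $\Lambda$ put $\kappa(\beta)=-(\Lambda+\rho,\beta)$. By dominance and the signs of the form, $\kappa$ strictly decreases along each column. It does not decrease when we pass from a leading column to a translate. Its minimum on $P$ is therefore attained at the last root of a leading column. On a leading column, Lemma~\ref{lem:columns}(b) gives
\begin{equation}\label{eq:kappa}
\kappa(\beta_j)=-(\Lambda-\Gamma_{j-1},\beta_j).
\end{equation}

\subsection{Highest weight supermodules}
Here $\g=\osp(1|2r)$ is allowed. Let $\g=\n^-\oplus\h\oplus\n^+$ be the triangular decomposition for $\Delta^+$. Let $L(\Lambda)$ be the simple supermodule with highest weight vector $v_\Lambda$. For real $\Lambda$ it carries a unique contravariant Hermitian form with $\langle v_\Lambda,v_\Lambda\rangle=1$, the Shapovalov form. This form is nondegenerate, and distinct weight spaces are orthogonal.

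We use the rule for odd reflections \cite[Lemma~1.40]{CW}. Let $v$ be a highest weight vector of weight $\nu$ in a simple supermodule, for some positive system, and let $\beta$ be an isotropic simple root. If $(\nu,\beta)\ne0$, then $x_{-\beta}v$ is a nonzero highest weight vector for the reflected system. If $(\nu,\beta)=0$, then $x_{-\beta}v=0$ and $v$ is a highest weight vector for the reflected system.

\begin{lemma}\label{lem:hw}
In the situation of Lemma~\ref{lem:grading}, $L\cong L(\Lambda)$ for a dominant $\Lambda$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an even root with $\gamma(H)\ge0$. It is not orthogonal to all of $P$, so \eqref{eq:rho1} gives $\beta\in P$ with $(\gamma,\beta)>0$. For any $\nu$, the weight $\nu+k\gamma$ lies outside $C_\omega$ for large $k$. Hence $x_\gamma$ acts locally nilpotently. So does $x_\beta$ for each $\beta\in P$, because its square is zero or lies in $\g^{2\beta}$.

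By the PBW theorem, $\UE(\n^+)v$ is finite-dimensional for every weight vector $v\neq0$. It therefore contains a highest weight vector. Its weight is dominant because the negative compact root vectors act locally nilpotently.
\end{proof}

\subsection{General theory of unitarizable supermodules}
A supermodule is \emph{unitarizable} if it has a positive definite Hermitian form for which the even and odd parts are orthogonal and $\langle xu,v\rangle=\langle u,\omega(x)v\rangle$ for all $x\in\g$. Its weights then lie in $C_\omega$. We call $\Lambda$ \emph{unitary} if $L(\Lambda)$ is unitarizable.

A highest weight vector in a unitarizable supermodule generates a simple subsupermodule, since the maximal proper subsupermodule of a highest weight supermodule lies in the radical of the form. So the weight of such a vector is unitary.

\begin{lemma}\label{lem:sum}
A sum of unitary weights is unitary.
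\end{lemma}

\begin{proof}
On $L(\Lambda)\otimes L(\Lambda')$ an odd element $x$ acts by $x\otimes1+\sigma\otimes x$, where $\sigma$ is the self-adjoint parity operator. So the product form is contravariant. The vector $v_\Lambda\otimes v_{\Lambda'}$ is a highest weight vector.
\end{proof}

The next statement gives the \emph{unitarity conditions} in a form common to all types.

\begin{proposition}\label{prop:U}
Let $\g\ne\osp(1|2r)$, let $\Lambda$ be dominant, and suppose that all weights of $L(\Lambda)$ lie in $C_\omega$. Then each leading column $\beta_1,\dots,\beta_s$ satisfies
\begin{equation}\tag{U}\label{eq:U}
\kappa(\beta_s)>0,\quad\text{or}\quad
\text{there is }k\le s\text{ with }(\Lambda-\Gamma_{k-1},\beta_j)=0\text{ for all }j\ge k.
\end{equation}
\end{proposition}

\begin{proof}
Apply the odd reflections in $\beta_1,\beta_2,\dots$ and use \eqref{eq:kappa}. If no $\kappa(\beta_j)$ vanishes, then $\Lambda-\Gamma_{s-1}$ is a weight of $L(\Lambda)$. It lies in $C_\omega$, so $\kappa(\beta_s)>0$.

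Otherwise, let $k$ be the first index with $\kappa(\beta_k)=0$. Then $\nu=\Lambda-\Gamma_{k-1}$ is a weight of $L(\Lambda)$, and it is dominant by Lemma~\ref{lem:columns}(c). For $j\ge k$ we obtain $0\ge(\nu,\beta_j)\ge(\nu,\beta_k)=0$.
\end{proof}

\section{The Dirac criterion}\label{sec:dirac}
Fix a dominant $\Lambda$, write $L=L(\Lambda)$, and put
\[
Q(\nu)=(\nu+2\rho,\nu)-(\Lambda+2\rho,\Lambda).
\]
With dual bases $h_i,h^i$ of $\h$, the quadratic Casimir element is
\[
\Omega=\sum_ih_ih^i+2h_\rho+2\sum_{\alpha\in\Delta^+}\eps(\alpha)\,\omega(x_\alpha)x_\alpha .
\]
Hence every $\kk$-highest vector $u$ of weight $\nu$, in any supermodule of highest weight $\Lambda$, satisfies
\begin{equation}\label{eq:casimir}
Q(\nu)\,u=2\sum_{\alpha(H)>0}\omega(x_\alpha)x_\alpha u .
\end{equation}

We do not need the Dirac operator itself. We only use the operator through which its square enters the argument of \cite{S2}, namely
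\[
T=2\sum_{\beta\in P}\omega(x_\beta)x_\beta=\Omega_{\bar0}-\Omega-2h_{\rho_{\bar1}},
\]
where $\Omega_{\bar0}$ is the Casimir element of $\g_{\bar0}$. For every even root $\gamma$ we have
\begin{equation}\label{eq:T}
Tx_\gamma=x_\gamma\bigl(T-2(\rho_{\bar1},\gamma)\bigr).
\end{equation}
In particular $T$ commutes with $\kk$.

\begin{theorem}\label{thm:dirac}
\begin{enumerate}
\item[(a)] If $\Lambda$ is unitary, then $Q(\nu)\ge0$ for the highest weight $\nu$ of every $\kk$-type of $L$.
\item[(b)] If $Q(\nu)\ge0$ for every dominant weight $\nu$ of $L/\n^-_{\bar0}L$, then $\Lambda$ is unitary.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows by pairing \eqref{eq:casimir} with $u$.

For (b), let $L[d]$ be the eigenspace of $H$ with eigenvalue $\Lambda(H)-d$. These spaces are mutually orthogonal. The space $L[0]$ is the simple $\kk$-module with dominant highest weight $\Lambda$. It is therefore finite-dimensional, and the form is positive definite on it because all roots of $\kk$ are compact. Consequently every $L[d]$ is finite-dimensional.

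Let $d\ge1$, and assume that the form is positive definite in all degrees below $d$. A nonzero vector of $L[d]$ killed by $\g_1$ would also be killed by $\g_2$, and would generate a proper subsupermodule. Hence
\[
K(u,v)=\langle Tu,v\rangle=2\sum_{\beta\in P}\langle x_\beta u,x_\beta v\rangle
\]
is positive definite on $L[d]$. The operator $T$ is self-adjoint for $K$, so it is diagonalizable on $L[d]$ with real nonzero eigenvalues. Since $\langle u,u\rangle=K(T^{-1}u,u)$, it suffices to exclude negative eigenvalues.

Suppose that $t<0$ is an eigenvalue. Its eigenspace is $\kk$-stable, so it contains a $\kk$-highest vector $u\neq0$, of some dominant weight $\nu$. Let $\gamma(H)=2$. By \eqref{eq:T} and \eqref{eq:rho1}, $T$ acts on $x_\gamma u\in L[d-2]$ by a negative scalar. By induction $T$ is positive semidefinite on $L[d-2]$, so $x_\gamma u=0$.

Thus $\n^+_{\bar0}u=0$, and \eqref{eq:casimir} gives $Q(\nu)=t<0$. On the other hand, $u$ is orthogonal to $\n^-_{\bar0}L$. Since the form is nondegenerate, $\nu$ is a weight of $L/\n^-_{\bar0}L$. This contradicts the hypothesis.
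\end{proof}

Call a set $X\subset P$ \emph{removable} if every weight of $L/\n^-_{\bar0}L$ has the form $\Lambda-\Gamma_S$ with $S\subset P\setminus X$.

\begin{lemma}\label{lem:removable}
The set $X$ is removable in each of the following cases.
\begin{enumerate}
\item[(a)] $x_{-\beta}v_\Lambda=0$ for all $\beta\in X$. This includes $X=\emptyset$.
\item[(b)] $X=\{\beta_k,\dots,\beta_s\}$ is a final segment of a leading column, and $(\Lambda-\Gamma_{k-1},\beta_j)=0$ for all $j\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), order a root vector basis of $\n^-$ with the even vectors first and the $x_{-\beta}$, $\beta\in X$, last. Then apply the PBW theorem to $L=\UE(\n^-)v_\Lambda$.

In (b) we have $\kappa(\beta_k)=0$, so $\kappa(\beta_j)>0$ for $j<k$. Hence $v'=x_{-\beta_{k-1}}\cdots x_{-\beta_1}v_\Lambda$ is a highest weight vector for $\Delta^+_{k-1}$. The successive reflections in $\beta_k,\dots,\beta_s$ show that $x_{-\beta}v'=0$ for all $\beta\in X$. Now apply the argument of (a) to $v'$ and $\Delta^+_{k-1}$, which has the same even part as $\Delta^+$. Every weight of $L/\n^-_{\bar0}L$ has the form
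\[
\Lambda-\Gamma_{k-1}+\Gamma_{S'}-\Gamma_{S''},\qquad
S'\subset\{\beta_1,\dots,\beta_{k-1}\},\quad S''\subset P\setminus\{\beta_1,\dots,\beta_s\},
\]
as required.
\end{proof}

\begin{proposition}\label{prop:suff}
Let $\g\ne\osp(1|2r)$. Let $X$ be a removable set that meets each column in a final segment, possibly empty. If $\kappa\ge0$ on $P\setminus X$, then $\Lambda$ is unitary. In particular, $\Lambda$ is unitary if $\kappa$ is nonnegative at the last root of each leading column.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:dirac}, it suffices to show that
\[
Q(\Lambda-\Gamma_S)=2\sum_{\beta\in S}\kappa(\beta)+(\Gamma_S,\Gamma_S)\ge0
\qquad\text{for all }S\subset P\setminus X.
\]
By Lemma~\ref{lem:columns}(a), we may assume that $S$ lies in a single column $\beta'_1,\dots,\beta'_s$ of isotropic roots. Let $\beta_1,\dots,\beta_s$ be the corresponding leading column, and let $k$ be the last index with $\beta'_k\notin X$. For $i\le k$, equation \eqref{eq:kappa} and the dominance of $\Lambda-\Gamma_k$ give
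\[
\kappa(\beta_i)+\sum_{i<j\le k}(\beta_i,\beta_j)=-(\Lambda-\Gamma_k,\beta_i)\ge-(\Lambda-\Gamma_k,\beta_k)=\kappa(\beta_k).
\]
The difference $\kappa(\beta'_i)-\kappa(\beta_i)$ does not depend on $i$, and $(\beta'_i,\beta'_j)=(\beta_i,\beta_j)\le0$. For $S=\{\beta'_i:i\in J\}$ we therefore obtain
\[
Q(\Lambda-\Gamma_S)=2\sum_{i\in J}\Bigl(\kappa(\beta'_i)+\sum_{j\in J,\ j>i}(\beta_i,\beta_j)\Bigr)\ge2|J|\,\kappa(\beta'_k)\ge0 .
\]
The last assertion is the case $X=\emptyset$.
\end{proof}

\section{Classification in the presence of isotropic roots}\label{sec:main}

\subsection{Statement of the classification}
We write highest weights as follows:
\begin{align*}
\text{(C1)}:&\quad\Lambda=(\lambda,\lambda';\mu)=-\textstyle\sum\lambda_ie_i-\sum\lambda'_je'_j+\sum\mu_kf_k,\\
\text{(C2), (C3)}:&\quad\Lambda=(\lambda;\mu)=-\textstyle\sum\lambda_ie_i+\sum\mu_kf_k,\\
\text{(E1), (E2)}:&\quad\Lambda=-Ee_0+\textstyle\sum\mu_kf_k,\\
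\text{(E3)}:&\quad\Lambda=-Ee_0+\mu_1\varpi_1+\mu_2\varpi_2,\\
\text{(E4)}:&\quad\Lambda=-Ee_0+ae_1+bf,\qquad y=E-(1+c)b,\\
\text{(E5)}:&\quad\Lambda=-Ee_0+a_1e_1+a_2e_2+bf,\qquad y=E-\tfrac32b .
\end{align*}
Here $\varpi_1$ is the highest short root of $G_2$, and $\varpi_2$ is its highest root.

For a dominant weight all coordinates are real. The sequences $\lambda$ and $\lambda'$ are weakly decreasing with integer differences, and $\mu$ is dominant integral for the compact factor. For $\so(2)$ this allows any real $\mu_1$. Finally, $a,b\in\ZZ_{\ge0}$, and $(a_1,a_2)$ is dominant integral for $\so(5)$.

\begin{theorem}\label{thm:main}
Let $\g\ne\osp(1|2r)$, let $\omega$ be any consistent anti-involution, and let $L$ be a simple weight supermodule with $\dim L>1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $L$ is unitarizable.
\item[(b)] All weights of $L$ lie in $C_\omega$.
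\item[(c)] The pair $(\g,\omega)$ is one of \textup{(C1)--(C3)}, \textup{(E1)--(E5)}, and $L\cong L(\Lambda)$ for a dominant $\Lambda$ that satisfies \eqref{eq:U} on each leading column.
\item[(d)] The pair $(\g,\omega)$ is one of these cases, and $L\cong L(\Lambda)$ for a dominant $\Lambda$ that satisfies the corresponding condition below.
\end{enumerate}
\begin{center}\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\toprule
(C1)&$\lambda_p-\mu_1\in I(\lambda)$ and, if $q>0$, $\lambda'_q+\mu_n\in I(\lambda')$\\
(C2), $m=2$&$\lambda_r-\mu_1\in I(\lambda)$ and $\lambda_r+\mu_1\in I(\lambda)$\\
(C2), $m\ge3$, and (C3)&$\lambda_r-\mu_1\in I(\lambda)$\\
(E1)&$E\ge c\mu_1+(1-c)\mu_2$\\
(E2)&$E\ge\frac23(\mu_1+\mu_2+\mu_3)$\\
(E3)&$E\ge\mu_1+\frac32\mu_2$\\
(E4)&$y\ge c(a+2)$; or $y=a=0$\\
(E5)&$y\ge a_1+a_2+4$; or $y=a_1+3$ and $a_2=0$; or $y=a_1=a_2=0$\\
\bottomrule
\end{tabular}
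\end{center}
\end{theorem}

If $\dim L=1$, then (a) and (b) both say that the weight of $L$ is real. So \eqref{eq:main} holds in this case too.

\subsection{Proof of the classification}
We have seen that (a) implies (b). Lemmas~\ref{lem:grading} and~\ref{lem:hw} and Proposition~\ref{prop:U} show that (b) implies (c). We now check that (c) and (d) are equivalent, and then prove that the weights they describe are unitary.

\begin{lemma}\label{lem:cd}
Conditions \textup{(c)} and \textup{(d)} are equivalent.
\end{lemma}

\begin{proof}
In (C1)--(C3), the column $\beta_j=e_j-f_1$ satisfies
\[
-(\Lambda-\Gamma_{k-1},\beta_j)=\lambda_j-\mu_1-(k-1)\qquad(j\ge k).
\]
The first alternative of \eqref{eq:U} says $\lambda_s-\mu_1>s-1$. The second says $\lambda_s-\mu_1=k-1\ge\ell(\lambda)$. So \eqref{eq:U} means $\lambda_s-\mu_1\in I(\lambda)$. The columns $e'_j+f_n$ and $e_j+f_1$ are treated in the same way.

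In (E1)--(E3) we have $s=1$, and \eqref{eq:U} says $E\ge-(\mu,w_+)$, where $\mu$ is the component of $\Lambda$ in $V_-$.

In (E4) we have $\kappa(\beta_1)=y+ca$ and $\kappa(\beta_2)=y-c(a+2)$. The case $k=1$ of \eqref{eq:U} says $y\pm ca=0$. The other cases together say $\kappa(\beta_2)\ge0$.

In (E5) the values $2\kappa(\beta_1),\dots,2\kappa(\beta_4)$ are
\[
y+a_1+a_2,\qquad y-1+a_1-a_2,\qquad y-3-a_1+a_2,\qquad y-4-a_1-a_2 .
\]
The case $k=1$ says $y\pm a_1\pm a_2=0$ for all signs. For $k=2$ and $k=3$, the weight $\Lambda-\Gamma_{k-1}$ must be orthogonal to $\beta_4-\beta_3=e_2$. For $k=2$ this reads $a_2+\frac12=0$, which is impossible. For $k=3$ it reads $a_2=0$, and then $\kappa(\beta_3)=0$ means $y=a_1+3$. The other cases together say $\kappa(\beta_4)\ge0$.
\end{proof}

\begin{lemma}
In \textup{(E1)--(E5)}, the weights in \textup{(d)} are unitary.
\end{lemma}

\begin{proof}
If $\kappa(\beta_s)\ge0$, apply Proposition~\ref{prop:suff} with $X=\emptyset$. Three cases remain. In each of them $X=\{\beta_k,\dots,\beta_s\}$ is removable by Lemma~\ref{lem:removable}(b), and $\kappa$ is positive on the rest of the leading column. The only other column is the translate by $2f$. So it suffices to check that $\kappa(\beta_s+2f)\ge0$.
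\begin{itemize}
\item In (E4) with $y=a=0$, this value is $2(1+c)(b+1)-2c>0$.
\item In (E5) with $y=a_1+3$ and $a_2=0$, it is $\frac32(b+1)-\frac12>0$.
\item In (E5) with $y=a_1=a_2=0$, it is $\frac32(b+1)-2$, which is positive for $b\ge1$. For $b=0$ we have $\Lambda=0$.\qedhere
\end{itemize}
\end{proof}

For the classical series we start from the usual oscillator construction, as in \cite{FN1}.

\begin{lemma}\label{lem:fock}
In \textup{(C1)}, let $\Lambda$ be dominant. Suppose that $t=\lambda_p-\mu_1$ is an integer with $t\ge\ell(\lambda)$. If $q>0$, suppose also that $t'=\lambda'_q+\mu_n$ is an integer with $t'\ge\ell(\lambda')$. Then $\Lambda$ is unitary.
\end{lemma}

\begin{proof}
Real multiples of the supertrace are unitary weights, and adding one does not change $t$ or $t'$. So we may assume that $\lambda'_q=0$, or that $\mu_n=0$ if $q=0$. Then $\mu$ is a partition and $d=\lambda_p$ is a nonnegative integer.

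Consider $\CC[z_{ia},z'_{ja}]\otimes\bigwedge[\xi_{ka}]$ with $i\le p$, $j\le q$, $k\le n$ and $a\le d$. Give it the Fock inner product, for which differentiation is adjoint to multiplication. To the basis vectors $A$ of the natural module with weights $e_i$, $-e'_j$, $f_k$ attach, respectively, the operators
\[
(v_{Aa},v^{Aa})=(\partial_{z_{ia}},-z_{ia}),\qquad(z'_{ja},\partial_{z'_{ja}}),\qquad(\xi_{ka},\partial_{\xi_{ka}}).
\]
They satisfy the canonical relations $[v^{Aa},v_{Bb}]=\delta_{AB}\delta_{ab}$. So $E_{AB}\mapsto\sum_av_{Aa}v^{Ba}$ is a representation of $\g$. The adjoint of $E_{AB}$ is $\eta_A\eta_BE_{BA}$, where $\eta_A=-1$ for the weights $e_i$ and $\eta_A=1$ otherwise. This anti-involution has the set $P$ of (C1).

Let $Z_i$ be the minor of $(z_{ia})$ on the first $i$ rows and the last $i$ columns. Let $Z'_j$ be the minor of $(z'_{ja})$ on the first $j$ rows and the first $j$ columns. The vector
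\[
\prod_{i\le\ell(\lambda)}Z_i^{\lambda_i-\lambda_{i+1}}\ \prod_{j\le\ell(\lambda')}(Z'_j)^{\lambda'_j-\lambda'_{j+1}}\ \prod_{k\le n}\xi_{k1}\cdots\xi_{k\mu_k}
\]
is $\kk$-highest of weight $\Lambda$. Since $d-\ell(\lambda)\ge\mu_1$, it involves $z_{ia}$ only for $a>\mu_1$, so $\sum_a\partial_{z_{ia}}\partial_{\xi_{ka}}$ kills it. Since $\ell(\lambda')\le\mu_n$, it involves $z'_{ja}$ only for $a\le\mu_n$, so $\sum_a\xi_{ka}\partial_{z'_{ja}}$ kills it. These operators span $\g_1$, so it is a highest weight vector.
\end{proof}

\begin{lemma}\label{lem:A}
In \textup{(C1)}, the weights in \textup{(d)} are unitary.
\end{lemma}

\begin{proof}
Write
\[
\Lambda=(\lambda-\mu_1,0;0)+(0,\lambda'+\mu_n;0)+(\mu_1,-\mu_n;\mu).
\]
By Lemma~\ref{lem:sum} it suffices to treat each summand. The third is unitary by Lemma~\ref{lem:fock}. So is the first if $\lambda_p-\mu_1$ is an integer.

Otherwise $\lambda_p-\mu_1>p-1$. Then, for the first summand, $\kappa$ is positive on all roots $e_i-f_k$. Let $X=\{e'_j+f_k\}_{j,k}$, and let $v$ be the highest weight vector. If $q>0$, the simple root $e'_1+f_n$ is orthogonal to the weight of $v$, so $x_{-e'_1-f_n}v=0$. The algebra $\fsl(q)\oplus\fsl(n)$ kills $v$ and acts irreducibly on the span of the $x_{-\beta}$ with $\beta\in X$. Hence all these vectors kill $v$. So $X$ is removable, and Proposition~\ref{prop:suff} applies.

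The second summand is treated in the same way, with the two leading columns exchanged.
\end{proof}

\begin{lemma}\label{lem:osp}
\begin{enumerate}
\item[(a)] In \textup{(C2)} with $m\ge1$ and in \textup{(C3)}, a dominant weight $(\lambda;\mu)$ is unitary if $\mu$ is a partition and $\lambda_r-\mu_1\in I(\lambda)$. For $m=1$ read $\mu_1=0$.
\item[(b)] In \textup{(C2)} with $m\ge1$, the weight $\Sigma=(\frac12;\frac12)$ is unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $N=m$ in (C2) and $N=2n$ in (C3). Let $\tilde\g=\gl(r+r|N)$, with the anti-involution $\tilde\omega$ from the proof of Lemma~\ref{lem:fock}. Take a bilinear form on the natural module that pairs the basis vectors of weights $e_i$ and $-e'_i$, and those of weights $f_k$ and $f_{N+1-k}$, with values $\pm1$. In (C2) let it be skew on $\CC^{2r}$ and symmetric on $\CC^N$. In (C3) take the opposite symmetries. Then $\g$ is the fixed algebra of the involution $\theta$ given by minus the superadjoint.

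The map $\theta$ preserves the supertrace form and permutes the matrix units up to sign. It exchanges the roots $e_i-f_k$ and $e'_i+f_{N+1-k}$. Hence $\theta\tilde\omega\theta$ and $\tilde\omega$ have the same signs $\eps$. Both fix the real diagonal matrices and send $E_{AB}$ to $\pm E_{BA}$, so they are equal. Thus $\tilde\omega$ restricts to $\g$.

The odd root vectors of $\g$ are the elements $E_{AB}+\theta E_{AB}$ with $E_{AB}$ odd. So the restriction has the set $P$ of (C2) or (C3), and $\n^+\subset\tilde\n^+$. The $\tilde\g$-weight $(\lambda,0;(\mu,0,\dots,0))$ is unitary by Lemma~\ref{lem:A}. Its highest weight vector is a $\g$-highest weight vector of weight $(\lambda;\mu)$.

(b) This is the oscillator supermodule of \cite{Nis}. Let $\gamma_1,\dots,\gamma_m$ be Hermitian Clifford generators on a spinor space $\mathbb S$. On $\CC[z_1,\dots,z_r]\otimes\mathbb S$, the operators $z_i\otimes\gamma_a$ span $\g_{-1}$, and their adjoints $\partial_{z_i}\otimes\gamma_a$ span $\g_1$. Vectors of large degree in every $z_i$ have weights that pair negatively with all roots of $\g_1$, so the anti-involution has the required set $P$. A highest weight vector of weight $\Sigma$ lies in $1\otimes\mathbb S$.
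\end{proof}

\begin{lemma}
In \textup{(C2)} with $m\ge2$ and in \textup{(C3)}, the weights in \textup{(d)} are unitary.
\end{lemma}

\begin{proof}
Case (C3) is Lemma~\ref{lem:osp}(a). In (C2) with $m$ even, changing the sign of $f_{m/2}$ preserves $\Delta^+$ and the condition in (d). So we may assume that all $\mu_k\ge0$.

Let $m\ge3$. Then the $\mu_k$ are all integers or all lie in $\frac12+\ZZ$. Lemma~\ref{lem:osp}(a) applies to $\Lambda$ in the first case and to $\Lambda-\Sigma$ in the second. We conclude by Lemma~\ref{lem:sum}.

Let $m=2$. If $\lambda_r\pm\mu_1$ are both integers, then $2\mu_1\in\ZZ_{\ge0}$, and $\Lambda=(\lambda-\mu_1;0)+2\mu_1\Sigma$ is unitary. Otherwise $\lambda_r+\mu_1>r-1$, so $\kappa$ is positive on the column $\{e_i+f_1\}$. Apply \eqref{eq:U} to the other column. Proposition~\ref{prop:suff} applies with $X=\emptyset$ in the first alternative, and with the set $X$ of Lemma~\ref{lem:removable}(b) in the second.
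\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The special linear and projective cases}
A real weight of $\fsl(m|n)$ extends to a real weight of $\gl(m|n)$. The two Verma supermodules have the same underlying space and the same Shapovalov form, and a weight is unitary exactly when this form is positive semidefinite. So row (C1) also describes the unitary weights of $\fsl(m|n)$. For $\mathfrak{psl}(n|n)$ one keeps those that vanish on the identity matrix. This recovers the classification of \cite{S2}. It also shows that the hypothesis made there, that $\Lambda$ be unitary for the even subalgebra, can be replaced by dominance.

\section{Classification for \texorpdfstring{$\osp(1|2r)$}{osp(1|2r)}}\label{sec:osp1}

\subsection{Statement of the classification}
Let $\g=\osp(1|2r)$. By Lemmas~\ref{lem:grading} and~\ref{lem:hw}, nontrivial unitarizable simple weight supermodules occur only in case (C2) with $m=1$. They have the form $L(\Lambda)$ with $\Lambda=-\sum\lambda_ie_i$ dominant. Here $P=\{e_1,\dots,e_r\}$ and $\kk=\gl(r)$.

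\begin{theorem}\label{thm:osp1}
Let $\Lambda=-\sum\lambda_ie_i$ be dominant, and put $\ell=\ell(\lambda)$. Then $L(\Lambda)$ is unitarizable if and only if
\[
2\lambda_r\in\{2\ell,2\ell+1,\dots,r+\ell-1\}\cup(r+\ell-1,\infty).
\]
\end{theorem}

\begin{remark}
With $d=\frac12(\lambda_1+\lambda_r)$ and $a_i=\lambda_{r-i}-\lambda_{r-i+1}$, this is the list stated in \cite{DS2}.

The weights of $L(\Lambda)$ lie in $C_\omega$ exactly when $\lambda_r\ge0$. So \eqref{eq:main} holds for $r=1$. It fails for every $r\ge2$, for instance at $\lambda=(\frac14,\dots,\frac14)$.
\end{remark}

\subsection{Proof of the classification}
We have $\rho=\sum_i(i-\frac12)e_i$. Identifying $P$ with $\{1,\dots,r\}$, we obtain
\begin{equation}\label{eq:Q1}
Q(\Lambda-\Gamma_S)=2\sum_{i\in S}(\lambda_i-i+1).
\end{equation}
For $0\le k\le r-\ell$, let $\lambda^{(k)}$ be obtained from $\lambda$ by adding $1$ to the entries $\ell+1,\dots,\ell+k$. It is dominant, and the corresponding value of \eqref{eq:Q1} is
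\[
Q_k=k\,(2\lambda_r-2\ell-k+1).
\]

\begin{lemma}
The condition of Theorem~\ref{thm:osp1} is necessary.
\end{lemma}

\begin{proof}
Write $F_\lambda$ for the simple $\kk$-module with highest weight $-\sum\lambda_ie_i$. Then $\g_{-1}=F_{(1,0,\dots,0)}$, and $\g_1$ is its dual. Let $M=\UE(\g)\otimes_{\UE(\g_{\ge0})}F_\lambda$, and let $J$ be the kernel of $M\to L(\Lambda)$.

The subalgebra $\g_{<0}$ is generated by $\g_{-1}$. So Pieri's rule shows that every $\kk$-type $F_\tau$ of $M$ satisfies $\tau_i\ge\lambda_i$ for all $i$. By the PBW theorem, $M$ contains the $\kk$-module $\bigwedge^k\g_{-1}\otimes F_\lambda$, and hence contains $F_{\lambda^{(k)}}$.

Suppose first that some $F_{\lambda^{(k)}}$ occurs in $J$, and take $k$ minimal. Then $k\ge1$. Apply $\g_1$ to this copy. Each resulting $\kk$-type $F_\tau$ is obtained by lowering one entry of $\lambda^{(k)}$ by $1$, and it satisfies $\tau_i\ge\lambda_i$ for all $i$. The only dominant possibility is $\tau=\lambda^{(k-1)}$, which does not occur in $J$. So $\g_1$ kills the copy, and \eqref{eq:casimir} gives $Q_k=0$. Thus $2\lambda_r=2\ell+k-1$ with $1\le k\le r-\ell$.

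Otherwise $F_{\lambda^{(r-\ell)}}$ occurs in $L(\Lambda)$. Theorem~\ref{thm:dirac}(a) then gives $Q_{r-\ell}\ge0$, that is, $2\lambda_r\ge r+\ell-1$.
\end{proof}

\begin{lemma}
The condition of Theorem~\ref{thm:osp1} is sufficient.
\end{lemma}

\begin{proof}
Suppose that $2\lambda_r=2\ell+k$ with $k\in\ZZ_{\ge0}$. The sequence $\lambda-\frac k2$ has last entry $\ell\in I(\lambda)$. So $\Lambda-k\Sigma$ and $\Sigma$ are unitary by Lemma~\ref{lem:osp}, and $\Lambda$ is unitary by Lemma~\ref{lem:sum}.

Suppose now that $2\lambda_r\ge r+\ell-1$. Then $\lambda_r\ge\ell$, since $\ell\le r-1$. By Theorem~\ref{thm:dirac}(b) and Lemma~\ref{lem:removable}(a), it suffices to show that \eqref{eq:Q1} is nonnegative whenever $\Lambda-\Gamma_S$ is dominant. The terms with $i\le\ell$ are positive. By dominance, the other elements of $S$ form a set $\{\ell+1,\dots,\ell+k\}$ with $0\le k\le r-\ell$. They contribute $Q_k\ge0$.
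\end{proof}

The two lemmas prove Theorem~\ref{thm:osp1}.

\end{document}
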